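\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigoh}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[The bifurcation in a Boltzmann model of alignment]{A short proof of the pitchfork bifurcation in a Boltzmann model of alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
In the Boltzmann model of Bertin, Droz and Gr\'egoire, two particles on the circle jump to their mid-point and are then displaced by noise. Carlen, Carvalho, Degond and Wennberg proved that, for Maxwellian collisions and a noise with finitely many Fourier modes, stable non-uniform equilibria bifurcate from the uniform one with critical exponent $1/2$. We give a short proof of their theorem, including the expansions of the order parameter and of the leading eigenvalue. It rests on one estimate in a weighted $\ell^1$ norm, after which only the first two Fourier equations have to be examined. The estimate does not depend on the number of modes, so the theorem holds for every even noise distribution. It also shows that the Ben-Naim--Krapivsky series for this model converges near the threshold.
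\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this paper is the onset of order in a population of particles that align through binary collisions. Our aim is to give a short and self-contained proof of the bifurcation theorem of Carlen, Carvalho, Degond and Wennberg \cite[Theorem 10]{CCDW} for the Boltzmann model of Bertin, Droz and Gr\'egoire \cite{BDG}.

Alignment competing with noise is the mechanism of the Vicsek model \cite{Vicsek}. For its mean-field versions the resulting phase transitions are well understood \cite{DFL,FL}. The collisional version \cite{BDG} is harder, because its non-uniform equilibria are not known in closed form. It was derived from a particle system in \cite{CDW}, and the stability of perfect alignment in the absence of noise was studied in \cite{DFR}. A related model of myxobacteria is the object of a formal bifurcation analysis in \cite{KS}.

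For a constant collision rate (the Maxwellian case) and no space dependence, the equation is
\begin{equation}
\label{eq:boltz}
\partial_t f(t,x)=\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi} g(x-x')\,f\big(t,x'-\tfrac y2\big)\,f\big(t,x'+\tfrac y2\big)\,\frac{dy}{2\pi}\,\frac{dx'}{2\pi}-f(t,x)\,.
\end{equation}
Here $f$ is the distribution of directions, $x'$ is the mid-point of a colliding pair, and $g$ is the distribution of the noise, assumed even. Both $f$ and $g$ are $2\pi$-periodic and have integral one with respect to $dx/2\pi$.

It is shown in \cite{CCDW} that the uniform state loses stability when the first Fourier coefficient $\gamma_1$ of $g$ crosses $\pi/4$, and that a stable equilibrium of amplitude proportional to $(\gamma_1-\pi/4)^{1/2}$ then appears. There $g$ is a trigonometric polynomial. The proof eliminates the even modes through the dyadic factorization of their indices and applies the implicit function theorem to the remaining polynomial system. It then expands the characteristic determinant of the Jacobian and applies the implicit function theorem again. The case of a general noise is left open.

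We replace these computations by a single inequality, Lemma~\ref{lem:half}: near the uniform state, the gain term with its first Fourier mode deleted is a contraction, in every norm with geometric weights. Used once, this gives the higher modes of the equilibrium in terms of the first. Used again, it does the same for the leading eigenvector. In both cases the weights show that the modes $k\ge3$ contribute only to the error term, so they are never computed. The other tools are the intermediate value theorem and Rouch\'e's theorem. We need neither finitely many modes nor a smooth family of noises, and the error term in the eigenvalue improves.

Several ingredients come from earlier work. The scaling $a_k=\bigoh(a_1^k)$ of the Fourier coefficients, with the truncation to two modes that it suggests, is used as an ansatz in \cite{BDG,PBGC}; see also \cite{AT}. Ben-Naim and Krapivsky \cite{BK}, working on the rod model of \cite{AT}, expressed all modes as formal power series in the first one, and their method was adapted to \eqref{eq:boltz} in \cite{CCDW}, again formally. Our weights make this scaling rigorous. Solving first for the higher modes is the Lyapunov--Schmidt procedure, and the spectrum is found by the usual formula for a rank-one perturbation. The general theorems of Crandall and Rabinowitz \cite{CR1,CR2} offer another route to results of this kind, as noted in \cite{KS}; we do not use them.

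Section~\ref{sec:fourier} puts the equation in Fourier form, and Section~\ref{sec:lin} contains the estimate. The theorem is stated and proved in Section~\ref{sec:bif}. Section~\ref{sec:series}, which is not needed for that proof, deduces the convergence of the Ben-Naim--Krapivsky series and the local uniqueness of the branch. Section~\ref{sec:conclu} concludes.

\section{The model in Fourier variables}
\label{sec:fourier}

As in \cite{CCDW}, we work with even solutions; odd perturbations are treated in Remark~\ref{rem:odd}. Write
$$ f(x)=\sum_{k\in\Z}a_{|k|}e^{ikx},\qquad \gamma_k=\int_{-\pi}^{\pi}g(x)\cos kx\,\frac{dx}{2\pi},\qquad m=\frac{4\gamma_1}{\pi}\,. $$
The unknown is $a=(a_k)_{k\ge1}\in\ell^1$, and $a_0$ always stands for $1$. Let
$$ \Gamma(u)=\int_{-\pi}^{\pi}e^{iuy}\,\frac{dy}{2\pi}=\frac{\sin\pi u}{\pi u}\,. $$
This function is even, is bounded by $\Gamma(0)=1$, and vanishes at the non-zero integers. The following form of the equation is the one used in \cite{CCDW}.

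\begin{proposition}
\label{prop:fourier}
Equation \eqref{eq:boltz} reads $\dot a=Q(a)-a$, where
\begin{equation}
\label{eq:Q}
Q_k(a)=\gamma_k\sum_{p+q=k}\Gamma\Big(\frac{p-q}{2}\Big)\,a_{|p|}\,a_{|q|}\,,\qquad k\ge1,
\end{equation}
and $p,q$ run over $\Z$. The first two components are
\begin{equation}
\label{eq:rows}
Q_1(a)=m\Big(a_1-\frac13a_1a_2+\sum_{n\ge2}\frac{(-1)^n}{2n+1}\,a_na_{n+1}\Big),\qquad Q_2(a)=\gamma_2a_1^2\,.
\end{equation}
\end{proposition}

\noindent
{\bf Proof.} The average over $y$ of $e^{ip(x'-y/2)}e^{iq(x'+y/2)}$ is $\Gamma(\frac{p-q}{2})e^{i(p+q)x'}$, and convolution with $g$ multiplies the $k$-th mode by $\gamma_k$. This gives \eqref{eq:Q}. For $k=1$, the pairs are $\{p,q\}=\{n+1,-n\}$ with $n\ge0$, and $2\gamma_1\Gamma(n+\frac12)=m(-1)^n/(2n+1)$. For $k=2$, we have $\Gamma(\frac{p-q}{2})=\Gamma(p-1)$, which vanishes unless $p=q=1$. \qed

\section{The linearized operator}
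\label{sec:lin}

The map $Q$ is the sum of a linear and a quadratic part, and its derivative is
\begin{equation}
\label{eq:dQ}
(Q'(a)h)_k=d_kh_k+2\gamma_k\sum_{p+q=k,\ pq\ne0}\Gamma\Big(\frac{p-q}{2}\Big)\,a_{|p|}\,h_{|q|}\,,
\end{equation}
with $d_k=2\gamma_k\Gamma(k/2)$. We assume from now on that $|\gamma_k|\le1$ for all $k$. Then
\begin{equation}
\label{eq:d}
d_1=m,\qquad d_2=0,\qquad |d_k|\le\frac{4}{3\pi}<\frac37\quad(k\ge3).
\end{equation}
An equilibrium $a=Q(a)$ is called (linearly) \emph{stable} if the spectrum of $Q'(a)$ on $\ell^1$ lies in $\{\operatorname{Re}z<1\}$, so that solutions of $\dot h=Q'(a)h-h$ decay exponentially. It is \emph{unstable} if $Q'(a)$ has an eigenvalue with real part larger than $1$.

For $0<r\le1$, let $X_r$ be the Banach space of complex sequences for which the norm below is finite, and let $K_r$ be the ball
$$ K_r=\{a:\ \|a\|_r\le2\delta\},\qquad \|a\|_r=\sum_{k\ge1}r^{-k}|a_k|\,,\qquad \delta=\frac1{112}\,. $$
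Thus $X_1=\ell^1$ and $K_r\subset K_1$. We write $e_1=(1,0,0,\dots)$, and $Pa=a-a_1e_1$ for the projection that deletes the first mode.

\begin{lemma}
\label{lem:half}
For $0<r\le1$, the map $Q$ is smooth on $X_r$, and
$$ \|PQ'(a)h\|_r\le\tfrac12\|h\|_r\qquad\text{for all } a\in K_r,\ h\in X_r\,. $$
In particular, $PQ$ is $\frac12$-Lipschitz on $K_r$.
\end{lemma}

\noindent
{\bf Proof.} If $p+q=k$, then $r^{-k}\le r^{-|p|}r^{-|q|}$. At most two of the four pairs $(\pm p,\pm q)$ have a positive sum. Hence the last term in \eqref{eq:dQ}, which is bilinear in $(a,h)$, has norm at most $4\|a\|_r\|h\|_r$. So $Q$ is a continuous polynomial on $X_r$, and by \eqref{eq:d} the norm of $PQ'(a)$ is at most $\frac37+8\delta=\frac12$ for $a\in K_r$. \qed

\section{The bifurcation for a general noise}
\label{sec:bif}

The noise enters only through its Fourier coefficients, on which we make the following assumption.

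\begin{hypothesis}
\label{hyp}
The coefficients $\gamma_k$ lie in $[-1,1]$, with $\gamma_1\ge0$ and $\gamma_2\ge\kappa$ for some $\kappa>0$.
\end{hypothesis}

Below, the constants implied by $\bigoh$ and by the word ``small'' depend on $\kappa$ only.

\begin{theorem}
\label{thm:main}
Assume Hypothesis~\ref{hyp} and set $\tau=\gamma_1-\pi/4$. There is $\tau_0>0$, depending only on $\kappa$, for which the following holds.
\begin{itemize}
\item[(i)] The uniform state $a=0$ is an equilibrium, stable if $\tau<0$ and unstable if $\tau>0$.
\item[(ii)] If $0<\tau<\tau_0$, then \eqref{eq:boltz} has a positive, even, stationary solution whose Fourier coefficients satisfy
$$ \bar a_1=\sqrt{\frac{12\,\tau}{\pi\gamma_2}}+\bigoh(\tau^{3/2}),\qquad \bar a_k=0\ \text{ whenever }\gamma_k=0\,. $$
\item[(iii)] This solution is stable. The spectrum of $Q'(\bar a)$ consists of a subset of the disc $\{|z|<3/4\}$ and one simple real eigenvalue
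$$ \lambda=1-\frac{8}{\pi}\,\tau+\bigoh(\tau^2)\,. $$
\end{itemize}
\end{theorem}

This contains \cite[Theorem 10]{CCDW}. In that statement $\gamma_k=0$ for $k>N$, the other $\gamma_k\in[-1,1]$ are $C^2$ functions of $\gamma_1$, and $\gamma_2>0$. Part (i) does not use the bound on $\gamma_2$. For (ii) and (iii), Hypothesis~\ref{hyp} holds near the threshold with $\kappa=\gamma_2(\pi/4)/2$. Since $\gamma_2=\gamma_2(\pi/4)+\bigoh(\tau)$, with a constant now depending on the family, one may write $\gamma_2(\pi/4)$ for $\gamma_2$ in (ii). Finally, $Q'(\bar a)$ takes its values in the span of the first $N$ modes, so its non-zero eigenvalues are those of the $N\times N$ Jacobian considered there.

If $g$ is any even probability distribution with $\gamma_1\ge\pi/4$, then $\cos2x=2\cos^2x-1$ and Jensen's inequality give $\gamma_2\ge2\gamma_1^2-1>1/5$. For such a noise the hypothesis is automatic, and $\tau_0$ is an absolute constant.

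The case $N=2$ shows what to expect. With $\mu=m-1=4\tau/\pi$, formulas \eqref{eq:rows} give $\gamma_2\bar a_1^2=\bar a_2=3\mu/m$, and the eigenvalues solve $z=1-2\mu/z$. We shall see that the other modes change these two relations only by $\bigoh(\mu^2)$.

\medskip
\noindent
{\bf Proof of Theorem~\ref{thm:main}.} We have $Q(0)=0$, and $Q'(0)$ is diagonal with entries $d_k$. So (i) follows from \eqref{eq:d}.

\smallskip
To prove (ii), we first prescribe $a_1=R\in(0,\delta/2]$ and solve the equations with $k\ge2$. Put $r=R/\delta\le\frac12$ and
$$ \Phi_R(a)=Re_1+PQ(a)\,. $$
Since $\|Re_1\|_r=\delta$ and $Q(0)=0$, Lemma~\ref{lem:half} shows that $\Phi_R$ is a contraction of $K_r$ into itself. Its fixed point $a(R)=\lim_n\Phi_R^n(0)$ is real and satisfies
\begin{equation}
\label{eq:a}
a_1=R,\qquad a_2=\gamma_2R^2,\qquad |a_k|\le2\delta r^k\,.
\end{equation}
It is continuous in $R$, because the lemma with $r=1$ gives $\|a(R)-a(R')\|_1\le2|R-R'|$.

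Only the equation $Q_1(a)=a_1$ remains. By \eqref{eq:rows} and \eqref{eq:a},
\begin{equation}
\label{eq:H}
Q_1(a(R))=mR\,\big(1-H(R)\big),\qquad H(R)=\tfrac13\gamma_2R^2+\bigoh(R^4),
\end{equation}
with $H$ continuous. We must therefore solve $H(R)=\mu/m$, where $\mu=m-1>0$ is small. Now $H(R)\to0$ as $R\to0$, while at $R=\sqrt{6\mu/\gamma_2}$ we have $H(R)=2\mu+\bigoh(\mu^2)>\mu/m$. Hence there is a root $R$ in between. It satisfies $R^2=\bigoh(\mu)$, and then \eqref{eq:H} gives
\begin{equation}
\label{eq:R}
\gamma_2R^2=3\mu+\bigoh(\mu^2)\,.
\end{equation}
Set $\bar a=a(R)$. As $\mu=4\tau/\pi$, the expansion of $\bar a_1$ is the square root of \eqref{eq:R}. The corresponding density is at least $1-2\|\bar a\|_1\ge1-4\delta>0$. By \eqref{eq:Q}, $\bar a_k=Q_k(\bar a)$ vanishes when $\gamma_k$ does. This proves (ii).

\smallskip
To prove (iii), let $L=Q'(\bar a)$ and split off its first row:
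$$ Lh=Ah+\ell(h)\,e_1,\qquad A=PL,\qquad \ell(h)=(Lh)_1\,. $$
By Lemma~\ref{lem:half}, $A$ has norm at most $\frac12$ on both $X_1$ and $X_r$. For $|z|\ge\frac34$, the operator $z-A$ is thus invertible, and
$$ v=v(z)=\sum_{n\ge0}z^{-n}A^ne_1 $$
is holomorphic in $z$ and satisfies $(z-A)v=ze_1$ and $\|v\|_r\le3/r$. Using the second formula in \eqref{eq:rows}, we get the counterpart of \eqref{eq:a}:
\begin{equation}
\label{eq:v}
v_1=1,\qquad v_2=\frac{2\gamma_2R}{z},\qquad |v_k|\le3r^{k-1}\,.
\end{equation}
For $h\in X_1$ we have $(z-L)h=(z-A)\big(h-z^{-1}\ell(h)v\big)$. Consequently, if $z=\ell(v)$, then $Lv=zv$. Otherwise $z-L$ is invertible, with
\begin{equation}
\label{eq:res}
(z-L)^{-1}=\Big(I+\frac{v\,\ell(\cdot)}{z-\ell(v)}\Big)(z-A)^{-1}\,.
\end{equation}
So the spectrum of $L$ in $\{|z|\ge\frac34\}$ is the set of roots of $z=\ell(v(z))$.

Differentiate the first formula in \eqref{eq:rows}. By \eqref{eq:a} and \eqref{eq:v}, the term of index $n\ge2$ is $\bigoh(r^{2n})$. With \eqref{eq:R} we obtain, uniformly for $|z|\ge\frac34$,
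\begin{align*}
\ell(v)&=m\Big(1-\frac13\big(\bar a_2+Rv_2\big)\Big)+\bigoh(R^4)\\
&=(1+\mu)\Big(1-\mu-\frac{2\mu}{z}\Big)+\bigoh(\mu^2)\;=\;1-\frac{2\mu}{z}+\bigoh(\mu^2)\,.
\end{align*}
Every root therefore satisfies $z=1+\bigoh(\mu)$, and hence $z=1-2\mu+\bigoh(\mu^2)$. By Rouch\'e's theorem on the circle $|z-1|=\frac14$, the function $z-\ell(v(z))$ has, like $z-1$, exactly one zero $\lambda$ inside, counted with multiplicity. This zero is real, since the zeros are symmetric under conjugation. It is a simple eigenvalue, since \eqref{eq:res} has there a simple pole with a residue of rank one. As $2\mu=8\tau/\pi$, this proves (iii). \qed

\begin{remark}
\label{rem:odd}
The equilibrium is also stable under odd perturbations, up to rotation. Indeed, the linearized equation preserves parity, and on odd functions it is given by \eqref{eq:dQ} with $\operatorname{sgn}(q)h_{|q|}$ in place of $h_{|q|}$. Lemma~\ref{lem:half} is unaffected, and $\ell(v)=m+\bigoh(R^2)=1+\bigoh(\mu)$. So the spectrum in $\{|z|\ge\frac34\}$ is again one simple eigenvalue. Multiplying $\bar a_k=Q_k(\bar a)$ by $k=p+q$ shows that this eigenvalue is $1$, with eigenvector $(k\bar a_k)$, the infinitesimal rotation.
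\end{remark}

\section{The series of Ben-Naim and Krapivsky}
\label{sec:series}

The method of \cite{BK}, in the form given to it in \cite[Section 6]{CCDW}, takes $a_1=R$ and looks for the other modes as
\begin{equation}
\label{eq:series}
a_k=\sum_{n\ge0}p_{k,n}R^{k+2n}\,.
\end{equation}
Thus $p_{1,0}=1$ and $p_{1,n}=0$ for $n\ge1$. For $k\ge2$, comparing powers of $R$ in $a_k=Q_k(a)$ gives
\begin{equation}
\label{eq:rec}
(1-d_k)\,p_{k,n}=\gamma_k\sum\Gamma\Big(\frac{i-j}{2}\Big)\,p_{|i|,l}\;p_{|j|,l'}\,,
\end{equation}
summed over $i+j=k$, $ij\ne0$ and $l,l'\ge0$ with $|i|+|j|+2l+2l'=k+2n$. This determines the $p_{k,n}$ by induction on $k+2n$. Convergence is left open in \cite{CCDW}. It follows by allowing $R$ to be complex in the construction above.

\begin{proposition}
\label{prop:series}
Assume Hypothesis~\ref{hyp}.
\begin{itemize}
\item[(i)] We have $|p_{k,n}|\le2\delta^{1-k-2n}$. The series \eqref{eq:series} converges for $|R|<\delta$, and its sum is $a_k(R)$.
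\item[(ii)] There is $R_0>0$, depending only on $\kappa$, such that the real equilibria with $0<\|a\|_1\le R_0$ are as follows. There are none if $\tau\le0$. If $\tau>0$ is small, they are $\bar a$ and its rotation by $\pi$.
\end{itemize}
\end{proposition}

\noindent
{\bf Proof.} For complex $R$ with $|R|\le\delta$, the map $\Phi_R$ is a $\frac12$-contraction of $K_1$ into itself; we still call its fixed point $a(R)$. The iterates $\Phi_R^n(0)$ are polynomials in $R$ and converge uniformly, so $a(R)$ is holomorphic for $|R|<\delta$. Working in $K_r$ with $r=|R|/\delta$ gives $|a_k(R)|\le2\delta(|R|/\delta)^k$, as before. The rotation $a_k\mapsto(-1)^ka_k$ commutes with $Q$, so $a_k(-R)=(-1)^ka_k(R)$. Hence the Taylor series of $a_k(R)$ has the form \eqref{eq:series}, and its coefficients satisfy \eqref{eq:rec}. Cauchy's inequality gives (i).

By \eqref{eq:rows}, the function $H$ in \eqref{eq:H} is now even and holomorphic, and its expansion holds for complex $|R|\le\delta/2$. Cauchy's inequality gives $H'(R)=\frac23\gamma_2R+\bigoh(R^3)$. So $H$ increases strictly from $H(0)=0$ on some interval $[0,R_0]$ with $R_0\le\delta/2$. A real equilibrium with $0<\|a\|_1\le R_0$ is the fixed point of $\Phi_{a_1}$ in $K_1$. Therefore $a=a(a_1)$ with $a_1\ne0$, and $m(1-H(|a_1|))=1$. This is impossible for $m\le1$, and it determines $|a_1|$ for $m>1$. Since $\|\bar a\|_1\le r\|\bar a\|_r\le2\bar a_1<R_0$ for small $\tau$, (ii) follows. \qed

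\medskip
The bifurcation diagram is thus exactly a pitchfork. For the $C^2$ families of \cite{CCDW}, the branch is a $C^2$ function of $\gamma_1$ for small $\tau>0$. This follows from the uniqueness just proved and the implicit function theorem, because $I-Q'(\bar a)$ is invertible.

\section{Conclusion}
\label{sec:conclu}

One contraction estimate yields the bifurcating equilibrium of \eqref{eq:boltz}, its critical exponent and its leading eigenvalue, for every even noise distribution. Like the theorem of \cite{CCDW}, the result concerns Maxwellian collisions and a neighborhood of the threshold. We have not tried to optimize $\tau_0$, and the behavior of the branch far from the threshold is not addressed by this argument.

\end{document}
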